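\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ri}{{\rm i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title[Doubly periodic minimal tori]{Non-uniqueness and classification of doubly periodic minimal tori with non-parallel ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Apart from a double cover of Scherk's surface, the only known embedded doubly periodic minimal tori with four non-parallel ends are Karcher's genus-one Scherk surface and its sheared deformations. We prove that two more exist for every angle smaller than $\pi/3$. We also determine all the tori of this kind that contain a straight line.
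\end{abstract}

\maketitle

\section{Introduction}

The study of embedded doubly periodic minimal surfaces splits in two, according to whether the top ends are parallel to the bottom ends or not \cite{mr}. For small genus in the quotient, the known classification results are the following.

\begin{theorem}[Lazard-Holly and Meeks \cite{lhm}; P\'erez, Rodr\'iguez and Traizet \cite{prt}]\label{known}
A non-flat, properly embedded, doubly periodic minimal surface of genus zero is one of Scherk's surfaces. One of genus one with parallel ends belongs to the family of Karcher, Meeks and Rosenberg.
\end{theorem}

The first case left open is genus one with four non-parallel ends. Let $\mathcal M$ be the class of connected, properly embedded minimal surfaces $\widetilde M\subset\R^3$, invariant under a rank two lattice $L$ of orientation-preserving horizontal translations, such that $M=\widetilde M/L$ has genus one and four ends, the top and bottom ones forming an angle $\theta\in(0,\pi/2]$.

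Two members of $\mathcal M$ are known for each angle. One is Scherk's surface $\mathcal S_\theta$, divided by a sublattice of index two. The other is the Karcher--Scherk surface $\mathcal K_\theta$. It was found by Karcher for $\theta=\pi/2$ (see \cite{ww}), and for the remaining angles by Baginski and Ramos Batista \cite{brb} and by Douglas \cite{do}. As $\theta\to0$ it converges to the singly periodic genus-one helicoid, and this is how that surface was discovered \cite{hkw}. To our knowledge it has remained undecided whether $\mathcal M$ has other members, even among symmetric surfaces. Accounts of the known examples are given in \cite{ww,co}; the numerical evidence of non-uniqueness in \cite{co} starts at genus three.

Our main result is that uniqueness already fails in genus one.

\begin{theorem}\label{new}
For every $\theta\in(0,\pi/3)$ there are surfaces $\mathcal V_\theta$ and $\mathcal W_\theta$ in $\mathcal M$, with angle $\theta$, such that no two of $\mathcal S_\theta,\mathcal K_\theta,\mathcal V_\theta,\mathcal W_\theta$ are similar. The surface $\mathcal V_\theta$ contains vertical and horizontal lines, and $\mathcal W_\theta$ contains no line.
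\end{theorem}

As $\theta\to\pi/3$, the surface $\mathcal V_\theta$ breaks into two Scherk surfaces, one above the other. Limits of this type were known for parallel ends \cite{ro,cl}. Our second result says that one line is enough to identify the surface.

\begin{theorem}\label{lines}
Any surface in $\mathcal M$ that contains a straight line is similar to $\mathcal S_\theta$ or $\mathcal K_\theta$ with $0<\theta\le\pi/2$, or to $\mathcal V_\theta$ with $0<\theta<\pi/3$.
\end{theorem}

We do not know whether the four families exhaust $\mathcal M$, and we do not claim that $\mathcal W_\theta$ is unique.

The method comes from the uniqueness theorem of Alarc\'on, Ferrer and Mart\'in \cite{afm} for the singly periodic genus-one helicoid. They study the level curves of a surface with one symmetry. Then they use that the Gauss map has degree two to compare the height differential with an explicit form having the same poles and residues, and this reveals a second symmetry. We carry out that comparison for all three Weierstrass forms. It splits the period problem into three independent equations, from which the new surfaces can be read off. Level curves then show, as in \cite{afm}, that a vertical line forces a horizontal one.

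\section{Preliminaries}

Let $\widetilde M\in\mathcal M$. We write the immersion as $\Re\int\Phi$ and denote the Gauss map by $g$. By \cite{mr}, $M$ is conformally a torus $T=\C/\Lambda$ minus four points, $\Phi$ has simple poles at these points, $g$ extends to $T$ with degree two, and each end is asymptotic to a vertical flat annulus. The period of an end is a primitive vector of $L$, and its flux is a vertical vector of the same length.

By the residue theorem there are two top ends $E_1,E_2$ and two bottom ends $E_3,E_4$, and the four periods have equal length. So, after a similarity, there is $r\in(0,1)$ with $\cos\theta=|1-2r|$ such that
\[
\Phi=\big(\ri\sqrt r\,\phi_1,\ \ri\sqrt{1-r}\,\phi_2,\ -\phi_3\big),\qquad
\big(\operatorname{Res}_{E_k}\phi_j\big)=(\epsilon_{jk})=
\begin{pmatrix}1&-1&1&-1\\1&-1&-1&1\\1&1&-1&-1\end{pmatrix}.
\]
We may interchange $\phi_1$ and $\phi_2$, at the cost of interchanging $E_3,E_4$ and replacing $r$ by $1-r$. Put
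\[
(p|q)=2\pi\big(p\sqrt r,\ q\sqrt{1-r},\ 0\big).
\]
The periods of the ends are $\pm(1|1)$ and $\pm(1|{-1})$. They span the lattice $L_0=\{(p|q): p,q\in\Z,\ p\equiv q \bmod 2\}$, and we set $n=[L:L_0]$.

Let $\wp,\zeta$ be the Weierstrass functions of $\Lambda$, and let $\eta(\gamma)=\zeta(z+\gamma)-\zeta(z)$ for $\gamma\in\Lambda$. We choose the origin so that $g$ is even.

\begin{lemma}\label{data}
The ends can be lifted to $\C$ so that $\sum E_k=0$. If $P_1=E_1+E_3$, $P_2=E_1+E_4$ and $P_3=E_1+E_2$, then
\begin{equation}\label{forms}
\phi_j=\Big(\sum_k\epsilon_{jk}\,\zeta(z-E_k)+2\zeta(P_j)\Big)dz ,
\end{equation}
and the numbers $p_j=\wp(P_j)$ are finite, distinct and satisfy
\begin{equation}\label{segment}
p_3=r\,p_1+(1-r)\,p_2 .
\end{equation}
Conversely, take three points $P_j$ with these properties and put $E_k=\frac12\sum_j\epsilon_{jk}P_j$. Then \eqref{forms} defines a null triple $\Phi$ without zeros, whose Gauss map is even.
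\end{lemma}

\begin{proof}
The four residues of $\Phi$ are pairwise independent null vectors, so the values $g(E_k)$ are distinct. Hence $E_k+E_l\notin\Lambda$ for $k\neq l$. The points $P_j\pm P_l$ are differences of ends, so the $p_j$ are finite and distinct.

The direction of $\Phi$ depends only on $g$. Therefore a combination of the $\phi_j$ with no residue at $E_k$ and $E_l$ vanishes at $-E_k$ and $-E_l$. (If $E_k\equiv-E_k$, use that $g$ is branched there.) Abel's theorem gives $\sum E_k\in\Lambda$. In particular $\phi_3-\phi_1$ and $\phi_3-\phi_2$ vanish at $-E_1$, and $\phi_3+\phi_1$ vanishes at $-E_2$. The right-hand sides of \eqref{forms} have the same residues and the same three vanishing properties. Since a non-zero holomorphic form on $T$ has no zeros, \eqref{forms} follows.

Next we show that the forms \eqref{forms} always satisfy
\begin{equation}\label{conic}
(p_2-p_3)\phi_1^2+(p_3-p_1)\phi_2^2+(p_1-p_2)\phi_3^2=0 .
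\end{equation}
The double poles cancel. The constant term of $\phi_1/dz$ at $E_1$ is $k_{23}-k_{12}-k_{13}$, and cyclically for $\phi_2,\phi_3$, where
\[
k_{jl}=\zeta(P_j+P_l)-\zeta(P_j)-\zeta(P_l)=\frac{\wp'(P_j)-\wp'(P_l)}{2(p_j-p_l)} .
\]
So the simple pole at $E_1$ has coefficient $4\sum_{\rm cyclic}(p_2-p_3)k_{23}=0$. Changing the signs of two of the $P_j$ gives the same at the other ends. Thus the left side of \eqref{conic} is holomorphic. It vanishes at $-E_1$, where $\phi_1=\phi_2=\phi_3$. This proves \eqref{conic} when $2E_1\notin\Lambda$, and the general case follows by continuity.

As $\phi_1^2$ and $\phi_2^2$ are linearly independent, \eqref{conic} shows that $\Phi$ is null exactly when \eqref{segment} holds. Finally, the zeros of $\phi_3-\phi_1$ are $-E_1,-E_4$, and those of $\phi_3+\phi_1$ are $-E_2,-E_3$. So $\Phi$ has no zeros, and $(\phi_3-\phi_1)/(\phi_3+\phi_1)$ is even. The same holds with $\phi_2$ in place of $\phi_1$, so $g$ is even.
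\end{proof}

The surface depends only on $\Lambda$ and the classes $\pm P_j\in T$, up to congruence. Define
\[
\Pi(P,\gamma)=\zeta(P)\gamma-\eta(\gamma)P,\qquad \lambda(P,\gamma)=\tfrac1\pi\Im\Pi(P,\gamma).
\]
The integral of $\phi_j$ along a curve in the class $\gamma$ equals $2\Pi(P_j,\gamma)+2\pi\ri\sum_k\epsilon_{jk}m_k$, with integers $m_k$ independent of $j$. Hence the period problem is
\begin{equation}\label{period}
\Re\Pi(P_3,\gamma)=0,\qquad \big(\lambda(P_1,\gamma)\,\big|\,\lambda(P_2,\gamma)\big)\in L\qquad(\gamma\in\Lambda).
\end{equation}
The first condition says that $P_3$ is a critical point of the Green function of $T$, and every half-period satisfies it. These critical points were studied by Lin and Wang \cite{lw}, and they appear in another construction of minimal surfaces in \cite{ct}.

When $\Lambda=\Z+\Z\tau$ we write $b=\Im\tau>0$, $f(z)=\zeta(z)-\eta(1)z$ and $F=\ri f/\pi$. Then $F$ is odd, $F(z+1)=F(z)$, $F(z+\tau)=F(z)+2$, and
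\[
\Pi(P,1)=f(P),\qquad \Pi(P,\tau)=\tau f(P)+2\pi\ri P .
\]
We shall also use $\Omega=\wp'(P)\,dz/(\wp(z)-\wp(P))=(\zeta(z-P)-\zeta(z+P)+2\zeta(P))\,dz$. The transformation law of the sigma function gives
\begin{equation}\label{omega}
\int_0^{\gamma/2}\Omega\equiv\Pi(P,\gamma)+\pi\ri \pmod{2\pi\ri}\qquad(\gamma\in\Lambda\setminus2\Lambda).
\end{equation}

\begin{remark}\label{sym}\rm
The span of the $\phi_j$ is determined by the ends and the involution $z\mapsto-z$. Suppose that a holomorphic or antiholomorphic automorphism of $T$ commutes with this involution, and permutes the ends trivially or by a double transposition. Then it sends each $\phi_j$ to $\pm\phi_j$ or $\pm\overline{\phi_j}$, with the sign dictated by the residues. We use three consequences.
\begin{itemize}
\item[(a)] If $P_j$ is a half-period, then $\iota_j(z)=P_j-z$ is a half-turn about an axis parallel to the $x_j$-axis.
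\item[(b)] For an antiholomorphic involution of this kind, the fixed curves are vertical lines if it fixes the ends, and horizontal lines if it interchanges top and bottom.
\item[(c)] If all the $P_j$ are half-periods, the ends are the fixed points of $z\mapsto-z$. Then $\Phi$ descends to the sphere and $\widetilde M=\mathcal S_\theta$.
\end{itemize}
Conversely, suppose that $L$ is not the full group of orientation-preserving translations of $\widetilde M$. Since $\deg g=2$, an extra translation acts on $M$ as $z\mapsto-z$, without fixed points. So we are in case (c).
\end{remark}

The last ingredient is a standard continuity principle.

\begin{lemma}\label{clopen}
In a continuous family of solutions of \eqref{segment} and \eqref{period} with $L=L_0$, embeddedness is an open and closed condition.
\end{lemma}

\begin{proof}
By the maximum principle at infinity \cite{mr2}, the ends of an embedded member are asymptotic to disjoint annuli. The ends vary continuously with the data, so the condition is open. By the maximum principle, a limit of embedded members is either embedded or a multiple cover of its image. In the second case the normalized distance between the sheets converges to a positive Jacobi function on the limit. The limit is then stable, hence flat \cite{fcs}, which is false.
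\end{proof}

\section{Proof of Theorem \ref{new}}

We begin with the rhombic tori $\tau=\frac12+\ri b$, on which $\ri b\equiv\frac12$. Put
\[
e=\wp(\tfrac12),\qquad D=|e-\wp(\tfrac\tau2)|,\qquad u=\frac{e-\wp}{D},\qquad \kappa=\frac{3e}{2D} .
\]
Then $\wp'^2=-4D^3uQ(u)$ with $Q(u)=u^2-2\kappa u+1$, and $\kappa$ increases from $-1$ to $1$ with $b$. The function $u$ runs from $0$ to $+\infty$ along the segment from $\ri b$ to $0$, with $u(\ri b/2)=1$. It runs from $0$ to $-\infty$ along the segment from $\frac12$ to $0$.

For $0<y\le b$ and $0<x\le\frac12$, the numbers $F(\ri y)$ and $f(x)$ are real. Writing $\mu(x)=\frac b\pi f(x)+2x$, we have
\begin{equation}\label{table}
\begin{aligned}
\Pi(\ri y,1)&=-\pi\ri F(\ri y), &\qquad \Pi(\ri y,\tau)&=\pi\big(bF(\ri y)-2y\big)-\tfrac{\pi\ri}2F(\ri y),\\
\Pi(x,1)&=f(x), & \Pi(x,\tau)&=\tfrac12f(x)+\pi\ri\,\mu(x).
\end{aligned}
\end{equation}
Define
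\[
c_+=\frac{e+\eta(1)}{D},\qquad c_-=c_+-\frac{2\pi}{bD},\qquad I(u,c)=\int_0^u\frac{(t-c)\,dt}{\sqrt{|t|Q(t)}} .
\]
Integrating $f'=-\wp-\eta(1)$ from the half-period gives
\begin{equation}\label{three}
\begin{gathered}
F(\ri y)-2=\frac{\sqrt D}{2\pi}I(u,c_+),\qquad F(\ri y)-\frac{2y}b=\frac{\sqrt D}{2\pi}I(u,c_-),\\
\mu(x)-1=\frac{b\sqrt D}{2\pi}I(u,c_-).
\end{gathered}
\end{equation}
For $c\ne0$ the function $I(\cdot,c)$ has exactly one non-zero root. This root has the sign of $c$ and larger absolute value. The function is negative between $0$ and the root, and positive outside that interval. For $c=0$ there is no non-zero root. We call $u_\pm$ the roots for $c=c_\pm$.

Let $\mathbf K,\mathbf E,\mathbf K',\mathbf E'$ be the complete elliptic integrals for $k^2=(1+\kappa)/2$. On the imaginary axis, $\sqrt u=\operatorname{sn}\operatorname{dn}/\operatorname{cn}$ at the argument $\sqrt D(b-y)$. The classical formulas \cite{bf} give
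\[
c_-=1-\frac{2\mathbf E}{\mathbf K},\qquad c_+=\frac{2\mathbf E'}{\mathbf K'}-1,\qquad 2(1-\kappa^2)\frac{dc_\pm}{d\kappa}=Q(c_\pm).
\]
So $c_\pm$ increase from $-1$ to $1$, and $c_\pm$ vanishes at $\mp\kappa_0$, where $\kappa_0=0.652\ldots$ is defined by $2\mathbf E=\mathbf K$. The two tori $\kappa=\pm\kappa_0$ are the thresholds found in \cite{lw}.

We define two families of data:
\[
\begin{array}{lllll}
(\mathcal K)\quad & |\kappa|<\kappa_0:\quad & u(P_1)=u_+,\quad & u(P_2)=u_-,\quad & P_3=\frac12;\\[3pt]
(\mathcal V) & \kappa>\kappa_0: & u(P_1)=u_+, & P_2=\frac12, & u(P_3)=u_- .
\end{array}
\]
By \eqref{table} and \eqref{three}, both solve \eqref{period} with $L=L_0$. Indeed, the vectors attached to $\gamma=1$ and $\gamma=\tau$ are $(-2|0)$ and $(-1|1)$. Equation \eqref{segment} holds with $r=|u_-|/(u_++|u_-|)$ in the first family and $r=u_-/u_+$ in the second, once we know that these numbers lie in $(0,1)$.

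\begin{lemma}\label{rhombic}
We have $F(\ri y)>1$ for $0<y\le b$. If $\kappa>\kappa_0$, then $0<u_-<\kappa$ and $u_+>4\kappa$. As $\kappa$ increases, $r$ decreases strictly from $1$ to $0$ along $(\mathcal K)$, and increases strictly from $0$ to $1/4$ along $(\mathcal V)$.
\end{lemma}

\begin{proof}
Apply \eqref{omega} to $P=\ri y$, with $\gamma=1$ and with $\gamma=2\ri b$. Writing $u=u(P)$, we get
\begin{align}
F(\ri y)-1&=\frac1\pi\int_0^\infty\sqrt{\frac{uQ(u)}{tQ(-t)}}\,\frac{dt}{u+t},\label{int1}\\
2\pi\big(bF(\ri y)-2y\big)&=\text{p.v.}\int_0^\infty\sqrt{\frac{uQ(u)}{tQ(t)}}\,\frac{dt}{u-t}.\label{int2}
\end{align}
The additive constant in \eqref{int1} is fixed by letting $u\to0$. In particular $F(\ri y)>1$.

Let $\kappa>\kappa_0$. For $u=\kappa$, the substitution $t=\kappa\exp(\pm s)$ turns \eqref{int2} into a positive multiple of
\[
\int_0^\infty\frac{Q(\kappa\exp(-s))^{-1/2}-Q(\kappa\exp s)^{-1/2}}{\sinh(s/2)}\,ds .
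\]
This is positive, because $Q(t)=(t-\kappa)^2+1-\kappa^2$. Hence $u_-<\kappa$. For $u=u_+$ the left side of \eqref{int1} is $1$, and $Q(-t)>(1+\kappa t)^2$ gives $\sqrt{Q(u)}>1+\sqrt{\kappa u}$. That is, $u-3\kappa>2\sqrt{\kappa/u}$, which is impossible if $u\le4\kappa$.

Now we differentiate in $\kappa$. For $c=c_\pm$, the differential equation of $c$ gives the identity
\[
(1-\kappa^2)\frac{\partial}{\partial\kappa}\frac{t-c}{\sqrt{|t|Q(t)}}
=\frac{c-\kappa}2\,\frac{t-c}{\sqrt{|t|Q(t)}}+\frac{\partial}{\partial t}\frac{t\big((\kappa-c)t+\kappa c-1\big)}{\sqrt{|t|Q(t)}} .
\]
Integrating from $0$ to $u_\pm$ we obtain $(1-\kappa^2)\frac{d}{d\kappa}\log|u_\pm|=\psi(u_\pm,c_\pm)$, where
\[
\psi(u,c)=c-\kappa+\frac{Q(c)}{u-c}=\frac{(\kappa-c)(\kappa-u)+1-\kappa^2}{u-c}.
\]
Along $(\mathcal K)$ we have $\psi(u_+,c_+)>c_+-\kappa>c_--\kappa>\psi(u_-,c_-)$, so $r$ decreases. Its limits follow from $u_\pm\to0$ as $\kappa\to\mp\kappa_0$.

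Along $(\mathcal V)$ we have $0<c_-<u_-<\kappa$, so $\psi(u_-,c_-)>(1-\kappa^2)/\kappa$. On the other hand, $\partial\psi/\partial c=Q(u)/(u-c)^2>0$, while $c_+<1$ and $u_+>4\kappa>1+2\kappa$. Therefore
\[
\psi(u_+,c_+)<1-\kappa+\frac{2(1-\kappa)}{u_+-1}<\frac{1-\kappa^2}{\kappa}.
\]
So $r$ increases, starting from $0$.

It remains to let $b\to\infty$. For some $\delta>0$, the Fourier expansion of $f$ gives
\begin{equation}\label{cot}
f(z)=\pi\cot\pi z+O(\exp(-\delta b))\qquad\text{on } |\Im z|\le0.9\,b .
\end{equation}
Since $u_+>1$, we have $\Im P_1<b/2$, and so $\cot\pi P_1\to-2\ri$. Write $P_3=\ri y$. From $2y/b=F(\ri y)>1$ we get $y>b/2$. From $F(3\ri b/4)\to1<3/2$ we get $y<3b/4$. Hence $F(\ri y)\to1$ and $y/b\to1/2$. Finally $\wp-e\to\pi^2\cot^2\pi z$, so $r\to1/4$.
\end{proof}

Thus $(\mathcal V)$ contains exactly one surface $\mathcal V_\theta$ for each $\theta\in(0,\pi/3)$. In $(\mathcal K)$, the values $\pm\kappa$ give similar surfaces, so there is exactly one for each $\theta\in(0,\pi/2]$. We shall see at the end of Section 4 that it is the Karcher--Scherk surface.

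Next we study embeddedness near $\theta=\pi/3$, for arbitrary $\tau$.

\begin{lemma}\label{cusp}
Consider a sequence of solutions with $L=L_0$ and $P_2=\frac12$, such that $b\to\infty$, $\Im P_3/b\to\frac12$ and $\cot\pi P_1\to-2\ri$. Then all but finitely many of them are embedded.
\end{lemma}

\begin{proof}
By \eqref{segment}, $r\to1/4$. Put $w=z-P_3/2$, $a=(P_1+P_2)/2$ and $\chi_\pm=\pi\cot\pi(w\mp a)$. By \eqref{forms} and \eqref{cot}, on the half $0\le\Im z\le b/2$ of $T$ we have
\[
(\phi_1,\phi_2,\phi_3)=\big(\chi_+-\chi_-+2f(P_1),\ \chi_+-\chi_-,\ \chi_++\chi_-\big)\,dw
\]
up to exponentially small errors in $b$. Moreover $2f(P_1)\to-4\pi\ri$.

The limit is a null triple on the sphere with four simple poles. It has two vertical top ends with periods $\pm(1|1)$, and two vertical bottom ends, at $\Im w=\pm\infty$, with periods $\pm(2|0)$. These are the data of Scherk's surface, and the periods generate $L_0$. So the limit is embedded in $\R^3/L_0$, with ends asymptotic to disjoint annuli. In the same way, the other half of $T$ converges to a Scherk surface with top periods $\pm(2|0)$ and bottom periods $\pm(1|{-1})$.

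Remove a large fixed neighborhood of each pair of ends. Two long cylinders remain. On them $(\phi_1,\phi_2,\phi_3)$ is uniformly close to $(-4\pi\ri,0,\pm2\pi\ri)\,dz$. Also $\phi_2$ decays exponentially with the distance to the ends, so $x_2$ is almost constant on each cylinder. Hence the cylinders are graphs over vertical annuli $\{x_2={\rm const}\}$, and they stay close to the two disjoint annuli to which the bottom ends of the upper Scherk surface are asymptotic.

Two horizontal planes therefore cut the surface into an embedded upper part, two disjoint graphs, and an embedded lower part.
\end{proof}

By Lemmas \ref{clopen} and \ref{cusp}, every $\mathcal V_\theta$ is embedded. Taking $P_2=\ri b$, all the ends lie on the imaginary axis. By Remark \ref{sym}, the involutions $z\mapsto-\bar z$ and $z\mapsto\bar z+\ri b$ then provide vertical and horizontal lines.

We turn to the second family. Now both $P_2$ and $P_3$ will be half-periods. For $0<r<1$ and $\Im s>0$, let $T$ be the torus branched over $t=0,r,s,\infty$, where $t$ is an affine function of $\wp$. Let $P_1,P_2,P_3$ lie over $t=1,0,r$. Then \eqref{segment} and the first condition in \eqref{period} hold. Define
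\[
h_1=\int_{-\infty}^0\sqrt{\frac{1-s}{s-t}}\,d\nu,\qquad h_2=\int_0^r\sqrt{\frac{1-s}{s-t}}\,d\nu,\qquad
d\nu=\frac{\sqrt{1-r}\,dt}{\pi(1-t)\sqrt{|t(t-r)|}},
\]
where the root of $(1-s)/(s-t)$ is taken in the fourth quadrant.

For $P=P_1$, the integrals of $\Omega$ over $(-\infty,0)$ and $(0,r)$ are $\pm\pi\ri h_1$ and $\pm\pi h_2$. These paths lead from the origin to $P_2$ and then to $P_3$, and $2P_2,2P_3$ form a basis of $\Lambda$. We have $\lambda(P_2,2P_2)=0$ and $\lambda(P_2,2P_3)=\pm1$. So, by \eqref{omega}, the period problem is solved with $L=L_0$ whenever
\begin{equation}\label{W}
\Re h_1=1,\qquad \Im h_2=-1 .
\end{equation}

\begin{lemma}
For each $r_0\in(0,1/4)$, the system \eqref{W} has a solution with $r=r_0$ whose surface is embedded.
\end{lemma}

\begin{proof}
The functions $h_1,h_2$ extend continuously to $s\in\R\cup\{\infty\}$, except at $s=0$ and, for $h_2$, at $s=r$. We use the elementary identity
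\[
\frac1\pi\int_\alpha^r\frac{\sqrt{(1-\alpha)(1-r)}\,dt}{(1-t)\sqrt{(t-\alpha)(r-t)}}=1\qquad(\alpha<r).
\]
With $\alpha=0$ it says that $\nu$ has mass one on $(0,r)$. Hence $-\Im h_2>1$ for $s<0$, and $-\Im h_2<1$ for $s>r$. With $\alpha=s$ it gives $-\Im h_2>1$ for $0<s<r$.

At the three remaining boundary points we look at $h_1$. We have $\Re h_1=0$ at $s=\infty$. By Fatou's lemma, $\Re h_1\to+\infty$ as $s\to0$. At $s=r$ we compute $h_1=r^{-1/2}-1$. Two facts follow.
\begin{itemize}
\item While $r$ stays in a compact subset of $(0,1)$, solutions can approach the boundary only at $(r,s)=(\frac14,\frac14)$.
\item For $r<1/4$, the map $s\mapsto(\Re h_1-1,\Im h_2+1)$ has degree $\pm1$ about the origin. Indeed, along the boundary its second component is negative to the left of $r$ and positive to the right. Its first component is positive near $0$ and $r$, and negative near $\infty$.
\end{itemize}

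There are no solutions with $r$ close to $1$. Suppose that $\varepsilon=\sqrt{1-r}\to0$ along a sequence of solutions. Since $|h_1|\le C\varepsilon(1+\log^+(1/|s|))$, we must have $s\to0$, with $\varepsilon\log(1/|s|)$ bounded away from zero. The integrand of $-\Im h_2$ is non-negative. The interval $(\frac12,r)$ contributes at least $1-o(1)$. The interval $(2|s|,\frac12)$ contributes at least a fixed positive multiple of $\varepsilon\log(1/|s|)$. This contradicts $\Im h_2=-1$.

When $(r,s)\to(\frac14,\frac14)$, the branch values $r$ and $s$ collide. We can then normalize $\Lambda$ so that $b\to\infty$, $P_2=\frac12$ and $P_3=\frac\tau2$. By \eqref{segment}, $\cot^2\pi P_1\to-4$. After choosing the sign of $P_1$, Lemma \ref{cusp} shows that all solutions near $(\frac14,\frac14)$ are embedded.

By Lemma \ref{clopen}, the non-embedded solutions with $r\ge r_0$ therefore form a compact set, which is open in the set of all solutions with $r\geq r_0$. By homotopy invariance, their total degree does not depend on $r$. It is zero for $r$ near $1$. Since the total degree at $r_0$ is $\pm1$, some solution there is embedded.
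\end{proof}

Let $\mathcal W_\theta$ be such a surface, where $\cos\theta=1-2r_0$. The half-periods among the points $P_j$ are $P_3$ alone for $(\mathcal K)$, $P_2$ alone for $\mathcal V_\theta$, and $P_2,P_3$ for $\mathcal W_\theta$. By Remark \ref{sym}, none of these surfaces is Scherk's, and $L$ is their full lattice. So the points $\pm P_j$ are similarity invariants, up to interchanging $P_1$ and $P_2$, and the four surfaces are distinct. That $\mathcal W_\theta$ contains no line follows from Theorem \ref{lines}, whose proof does not use $\mathcal W_\theta$. \qed

\section{Proof of Theorem \ref{lines}}

Let $\rho$ be the half-turn about a line contained in $\widetilde M$. By Remark \ref{sym} we may assume that $L$ is the full lattice of $\widetilde M$. Then $\rho$ preserves $L$, so the line is vertical or horizontal. Moreover $\rho$ induces an antiholomorphic involution $S$ of $T$, which has fixed points and commutes with the involution of $g$.

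Either $S$ has one fixed circle and we can take $\tau=\frac12+\ri b$ (the \emph{rhombic} case), or it has two and we can take $\tau=\ri b$ (the \emph{rectangular} case). In the rhombic case, every antiholomorphic involution with linear part $\pm\bar z$ has fixed points.

In the rectangular case $F$ is real on the lines $\Re z=0,\frac12$. Its derivative with respect to $\Im z$ is
\[
\frac{\wp+\eta(1)}\pi=\pi\sum_{l\in\Z}\frac1{\sin^{2}\pi(z+l\tau)} .
\]
This gives the following facts.
\begin{itemize}
\item[(R1)] $F(\ri y)$ decreases from $+\infty$ to $-\infty$ on $(0,b)$, and $F(\ri b/2)=1$.
\item[(R2)] $F(\frac12+\ri y)$ is increasing. It equals $0$ at $y=0$ and $1$ at $y=b/2$, and is strictly concave in between.
\item[(R3)] If $P_3$ lies on one of these lines, it is a half-period. Indeed, \eqref{period} says that $bF(P_3)=2\Im P_3$.
\end{itemize}

We need \eqref{forms} for an arbitrary origin and arbitrary lifts of the ends. Suppose that $g(o-z)=g(z)$. Put $w_j=\frac12\sum_k\epsilon_{jk}E_k$, and let $\omega\in\{0,\frac12,\frac\tau2,\frac{1+\tau}2\}$ be congruent to $\frac12\sum E_k-o$. Then $P_j\equiv w_j+\omega$, and
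\[
\phi_j=\Big(\sum_k\epsilon_{jk}f(z-E_k)+2f(w_j+\omega)+2\pi\ri m\Big)dz ,
\]
where $m=0$ if $\omega$ is real and $m=1$ otherwise. Let $C\subset M$ be a simple closed curve in the class $1$, lifted to $\C/\Z$. Choose each $E_k$ to be the first of its translates above $C$ (put $\sigma_k=1$) or the first below $C$ (put $\sigma_k=-1$). Then $\int_Cf(z-E_k)\,dz=\pi\ri\sigma_k$, so
\begin{equation}\label{C}
\frac1{2\pi\ri}\int_C\phi_j=m-F(w_j+\omega)+\frac12\sum_k\epsilon_{jk}\sigma_k .
\end{equation}

\begin{lemma}\label{vertical}
If $\widetilde M$ contains a vertical line, then it contains a horizontal line.
\end{lemma}

\begin{proof}
Here $S^*\phi_j=\overline{\phi_j}$, so $S$ fixes the four ends. We take $S(z)=-\bar z$. The height is monotone along the fixed curves in $M$. So top and bottom ends alternate on each fixed circle, and they divide the fixed set into four arcs. These arcs are the four axes of $\rho$ in $\R^3/L$.

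First we study the level curves. A component of a regular level that meets an axis is invariant under $S$, and meets exactly two axes. Its period is twice the displacement between them, so it is not zero. Thus each regular level has exactly two such components. They are disjoint simple curves in $\R^2/L$, so they have the same primitive period $\pm\mathbf v$. This period is $(1|1)$ at high levels and $(1|{-1})$ at low levels.

The four zeros of $\phi_3$ are not on the axes, and $S$ pairs them. So there are at most two critical levels. A level containing $N$ zeros, counted with multiplicity, is a graph with at most $2N$ edges, together with smooth closed curves. Near a vertex, the levels just above and just below turn around complementary sectors. Hence they can be isotoped in $\R^2/L$ so as to cross at most once per edge. If $\mathbf v_\pm$ are their periods, it follows that
\[
4\,|\det(\mathbf v_-,\mathbf v_+)|\le2N ,
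\]
the determinant being taken in a basis of $L$. With only one critical level, this gives $n\le2$.

We claim that the following situation is impossible:
\[
\text{there are two critical levels and } n\ge2. \tag{$*$}
\]
Assume $(*)$, and let $C,C'$ be the two invariant curves at an intermediate level. Their period $\mathbf v$ has determinant at most $1$ in absolute value with both $(1|1)$ and $(1|{-1})$. Neither determinant is zero, since $n\ge2$. Hence
\begin{equation}\label{short}
\mathbf v=\pm(\tfrac2n|0)\quad\text{or}\quad\mathbf v=\pm(0|\tfrac2n).
\end{equation}

The curve $C$ cannot bound a disc in $T$. Such a disc would contain consecutive ends of a fixed circle. Their number would be odd, because $C$ has non-zero vertical flux, and then $\mathbf v$ would be the period of an end. The same applies to $C'$. So $C$ and $C'$ lie in the class $\pm1$ and bound two invariant annuli. Each annulus is crossed by two fixed arcs. One annulus contains the top ends and the other the bottom ends.

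Lift the ends to the two annuli adjacent to $C$ in $\C/\Z$. After relabeling, $\Re E_1=\Re E_3=0$ and $\Re E_2=\Re E_4=\frac12$. Then
\[
w_1=-\tfrac12+\ri y_1,\qquad w_2=\ri y_2,\qquad w_3=\ri y_3 .
\]
We shall show that $\omega$ is real, and that $|y_1|,|y_2|$ are smaller than $b$ in the rhombic case and smaller than $b/2$ in the rectangular case. By \eqref{C} we then have $\mathbf v=\pm\big(F(w_1+\omega)\,\big|\,F(w_2+\omega)\big)$, and one of the two arguments is purely imaginary modulo $1$. By Lemma \ref{rhombic} or (R1), that coordinate has absolute value greater than $1$. This contradicts \eqref{short}.

\emph{Rhombic case.} Since $S$ commutes with $z\mapsto o-z$, we have $\bar\omega\equiv\omega$, so $\omega$ is real. We may assume that $E_1,E_2$ lie above $C$. The line $\Re z=0$ contains $E_3,E_1,E_4+\tau$ in ascending order, and the line $\Re z=\frac12$ contains $E_4,E_2,E_3+\tau$. This says that $y_3\pm y_2>0$ and $b-y_3\pm y_1>0$. So $|y_1|,|y_2|<b$, and $(*)$ is impossible.

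Hence $n\le2$. As $(1|{\pm1})$ are primitive, all vectors of $L$ have integer coordinates. The three points $P_j$ lie on the imaginary axis, and we may assume that $0\le u(P_2)<u(P_3)<u(P_1)$. Then \eqref{period} and \eqref{three} give $u(P_3)=u_-$, so $\kappa>\kappa_0$ and $u(P_2)<u_+$.

Write $P_2=\ri y$ with $0<y\le b$. We have $1<F(P_2)\le2$, with equality only if $y=b$. But $\lambda(P_2,\tau)=-F(P_2)/2$ is an integer. So $P_2$ is a half-period, and the fixed curve of $\iota_2\circ S$ is a horizontal line.

\emph{Rectangular case.} Each fixed circle contains a top end and a bottom end. Its two axes differ by half the period of either end. So $(1|1)\equiv(1|{-1})$ modulo $2L$, and $n\ge2$. By (R3), $E_1+E_2\equiv E_3+E_4$. After relabeling and translating we have
\[
E_1=\ri a,\quad E_2=\tfrac12-\ri a,\quad E_3=\ri a',\quad E_4=\tfrac12+\ri(b-a'),
\]
with $|a|\le b/2$ and $0\le a'<b$. If $a'\equiv-a$ modulo $b$, then $z\mapsto\bar z$ provides horizontal lines and we are done. Otherwise, translating by $\ri b/2$ if necessary, we may assume that $|a|<\min(a',b-a')$.

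Let $\xi$ be a function of degree two, invariant under $z\mapsto\frac12-z$, that maps the strip $0<\Re z<\frac12$ onto the unit disc, with $\xi(0)=1$ and $\xi(\bar z)=\overline{\xi(z)}$. Up to a constant,
\[
x_3=\log\left|\frac{\xi-\xi(E_3)}{\xi-\xi(E_1)}\right|,
\]
and our assumption says that $\Re\xi(E_1)>\Re\xi(E_3)$. For real $\xi$ this is an increasing function of $\xi/(1+\xi^2)$.

The function $\xi$ is real on the circles $\Im z=0$ and $\Im z=b/2$, and $\xi/(1+\xi^2)$ is everywhere larger on the first than on the second. These circles contain the four critical points of $x_3$, which are the branch points of $\xi$. So $(*)$ holds. We choose the intermediate level so that it separates the two circles.

The annulus of the top ends then contains $\{\Im z=0\}$ and lies in $|\Im z|<b/2$. The other annulus contains $\{\Im z=b/2\}$ and lies in $0<\Im z<b$. Thus the lifts written above are the ones adjacent to $C$. They give
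\[
y_1=a+a'-\tfrac b2,\qquad y_2=a-a'+\tfrac b2,\qquad y_3=-\tfrac b2 ,
\]
so $|y_1|,|y_2|<b/2$. Finally, $P_3\equiv\omega-\tau/2$ is not $0$. By \eqref{segment} it is not $\frac12$ either, since that is where $\wp$ attains its maximum on the lines $\Re z=0,\frac12$. So $\omega$ is real, and we reach the contradiction announced above.
\end{proof}

From now on the line is horizontal. The half-turn sends $(1|1)$ to $\pm(1|{-1})$, so we may assume that the line is parallel to the $x_1$-axis. Then $S$ interchanges $E_1$ with $E_4$, and $E_2$ with $E_3$. We take $S(z)=\bar z$. Each fixed circle is an embedded closed line in $\R^3/L$, so its period is primitive in $L$.

\begin{lemma}
In the rectangular case, $\widetilde M$ is Scherk's surface.
\end{lemma}

\begin{proof}
The half-turn has two fixed circles in $\R^3/L$. So $L$ is generated by vectors parallel to the coordinate axes, and $(1|0)\in L$. Each of the two lines therefore has length at most $2\pi\sqrt r<2\pi$.

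The annulus $0<\Im z<b/2$ contains two ends. They cannot be both top or both bottom, since the vertical flux $4\pi$ would exceed the length of the boundary. So we may assume that they are $E_1$ and $E_3$. The periods of the two lines then differ by $(2|0)$, and this forces $\int_0^1\phi_1=2\pi\ri$.

Take $E_4=\overline{E_1}$ and $E_2=\overline{E_3}$. Then $w_3=\ri\Im(E_1-E_3)$. By (R3), $2w_3\in\Lambda$, so $\Im E_1=\Im E_3$ and $P_3\equiv\omega\ne0$. Also $w_1=\ri y$ with $0<y<b$, and \eqref{C} gives $F(\omega+\ri y)=m+1$. By (R1) this has no solution if $\omega=\tau/2$. For the other two values of $\omega$, (R2) gives $y=b/2$. So $P_1$ is a half-period.

The involution $\iota_3\circ S$ is $z\mapsto E_1+E_2-\bar z$, with $E_1+E_2$ real. It has two fixed circles, which are lines parallel to the $x_2$-axis. The same argument applied to them shows that $P_2$ is a half-period. We conclude by Remark \ref{sym}(c).
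\end{proof}

\begin{lemma}
In the rhombic case, the data belong to $(\mathcal K)$ or to $(\mathcal V)$.
\end{lemma}

\begin{proof}
Choose lifts with $a_k=\Im E_k\in(0,b)$ for $k=1,2$, and put $E_4=\overline{E_1}$, $E_3=\overline{E_2}$. Then $w_1=\ri(a_1-a_2)$, $w_3=\ri(a_1+a_2)$, and $w_2$ is real. As before, $\omega$ is real. Note that
\[
|a_1-a_2|<a_1+a_2<2b-|a_1-a_2| .
\]
If $\omega=\frac12$, this gives $u(P_3)>u(P_1)\ge0\ge u(P_2)$, contrary to \eqref{segment}. So $\omega=0$, the points $P_1,P_3$ are imaginary, and $0<|\Im P_1|<b$.

By \eqref{C}, the period of the line is $\pm(F(P_1)|0)$. It is primitive, so $(2|0)$ is an integer multiple of it. Since $|F(P_1)|>1$ by Lemma \ref{rhombic}, we get $|F(P_1)|=2$. That is, $u(P_1)=u_+>0$.

Suppose first that $P_3$ is a half-period. Then $\iota_3\circ S$ provides a line parallel to the $x_2$-axis. We apply the previous paragraph to this line. This amounts to rotating $\Lambda$ by a right angle, which replaces $(u,\kappa,c_+)$ by $(-u,-\kappa,-c_-)$. We obtain $u(P_2)=u_-<0$, so the data belong to $(\mathcal K)$.

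Suppose now that $P_3$ is not a half-period. By \eqref{period} and \eqref{three}, $u(P_3)=u_->0$, so $\kappa>\kappa_0$. Write $P_1=\ri y$ and $P_2=x$, with $0<y<b$ and $0<x\le\frac12$. We must prove that $x=\frac12$.

Assume that $x<\frac12$. Then $\mu(x)>1$ by \eqref{three}. By \eqref{period} and \eqref{table}, $(0|\mu(x)-1)\in L$, and $n$ times this vector lies in $L_0$. Hence $\mu(x)-1\ge2/n$, and $f(x)>2\pi/(nb)$. Also $y<b/2$, because $u_+>1$.

Now we compute the signed area of the vertical projection of $M$. Taking the real part of $\Phi_1\wedge\Phi_2=0$ gives
\[
dx_1\wedge dx_2=\sqrt{r(1-r)}\,\Re\phi_1\wedge\Re\phi_2 .
\]
The closed forms $\Re\phi_j$ have periods $2\Re\Pi(P_j,\gamma)$. Near an end they equal $\pm d\log|z-E_k|$ plus a smooth form, so the ends add nothing to the bilinear relation. Using \eqref{table} we get
\[
\Big|\int_Mdx_1\wedge dx_2\Big|=8\pi\sqrt{r(1-r)}\,(b-y)f(x)>\frac{8\pi^2\sqrt{r(1-r)}}{n}=\operatorname{Area}(\R^2/L).
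\]
But $M$ separates $\R^3/L$. So a generic vertical line crosses it with alternating signs, and the left side is at most $\operatorname{Area}(\R^2/L)$. This contradiction shows that the data belong to $(\mathcal V)$.
\end{proof}

By Lemma \ref{rhombic}, each of the two families contains just one surface for each admissible angle. Karcher's surface is embedded, has orthogonal ends, contains horizontal lines and is not Scherk's surface \cite{ww}. It must therefore be the member $\kappa=0$ of $(\mathcal K)$. By Lemma \ref{clopen} the whole family $(\mathcal K)$ is embedded, and it is the sheared family $\mathcal K_\theta$ of \cite{brb,do}. This completes the proof. \qed

\end{document}
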